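\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof}:\quad}{\hfill$\Box$\par\medskip}

\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\PP}{{\bf P}}
\newcommand{\WW}{{\bf W}}
\newcommand{\TT}{{\bf T}}
\newcommand{\GG}{{\bf G}}
\newcommand{\DD}{{\bf D}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\crys}{{\rm crys}}
\newcommand{\red}{{\rm red}}
\newcommand{\fr}{{\rm fr}}
\newcommand{\tors}{{\rm tors}}
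\newcommand{\tr}{{\rm tr}}
\newcommand{\Zar}{{\rm Zar}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\bu}{\bullet}
\newcommand{\oZ}{\overline{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\DM}{DM}

\begin{document}

\title{\bf Crystalline realizations of higher Picard 1-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a pair of varieties $(X,Y)$ over a perfect field of any characteristic $p>0$, we map the crystalline realization of the $i$-th Picard 1-motive onto the 1-motivic part of $H^{i+1}_\crys$, integrally modulo torsion. The map is an isomorphism if $i\le1$ or $i\ge\dim X$. This proves a conjecture of Andreatta and Barbieri-Viale in these degrees. In each remaining degree and dimension, we prove that the conjecture is equivalent to the agreement of numerical and crystalline homological equivalence for 1-cycles.

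We also show that for $i>0$ the Picard 1-motives depend on the hypercovering, but stabilize on large hypercoverings. This gives canonical integral 1-motives without using resolution of singularities.
\end{abstract}

\section*{}

Let $k$ be a perfect field of characteristic $p>0$, with ring of Witt vectors $\WW$. The first crystalline cohomology group of a smooth projective variety is the covariant Dieudonn\'e module of its Picard variety \cite[II.3.11.2]{Il}. Andreatta and Barbieri-Viale extended this fact to open and singular varieties. They attached a filtered $F$-crystal $\TT_\crys(\M)$ to each Deligne 1-motive $\M$, and compared it with the log-crystalline cohomology of a hypercovering built from de Jong's alterations.\\

\noindent{\bf Theorem B$'$} (\cite{ABV}): {\em Let $p\ge3$. Let $V_\bu\to V$ be a smooth proper hypercovering of a variety, with a normal crossing compactification and with $V_0\to V$ generically \'etale. Then}
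$$\TT_\crys(\Pic^+(V))\cong H^1_\crys(V_\bu/\WW)(1).$$

They also proved that neither side depends on $V_\bu$. Ertl, Shiho and Sprang \cite{ESS} extended the independence of $H^1_\crys$ to $p=2$, and showed that it fails for $H^j_\crys$ when $j\ge2$.

In characteristic zero, Barbieri-Viale, Rosenschon and Saito \cite{BRS} attached to a variety $X$ and a closed subvariety $Y$ effective 1-motives $\Pic^+(X,Y;i)$, which account for the 1-motivic part of $H^{i+1}(X,Y)$. Their construction can be applied to a hypercovering in characteristic $p$. It is left open in \cite{ABV} whether the result is integrally well defined for $i>0$, and the following generalization of Theorem B$'$ is proposed there.\\

\noindent{\bf Conjecture C} (\cite{ABV}): {\em For a suitable weight filtration and cycle map, let $H^{i+1}_{\crys,(1)}\subset W_2H^{i+1}_\crys((X,Y)/\WW)$ be the inverse image of the span in $\Gr^W_2$ of the discrete part of $\Pic^+(X,Y;i)$. Then, canonically and possibly up to $p$-power isogeny,
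$$\TT_\crys(\Pic^+(X,Y;i))\cong H^{i+1}_{\crys,(1)}(1)$$
as filtered $F$-$\WW$-modules.}\\

The closest results for $i>0$ that we know of are $\ell$-adic and invert $p$. Ramachandran \cite{Ra} constructs such 1-motives up to $p$-isogeny. His construction is unconditional in cohomological degrees $\le2$ and for the semi-abelian parts, and assumes the Tate conjecture for surfaces in general. Barbieri-Viale and Kahn \cite{BK} construct a derived Picard functor with $p$ inverted, and deduce an $\ell$-adic form of Deligne's conjecture from the Tate conjecture for divisors.

\subsection*{The results}

A {\em resolution} $Z_\bu$ of $(X,Y)$ consists of compatible smooth h-hypercoverings of $X$ and $Y$ with normal crossing compactifications (see \ref{pairs}). The proper hypercoverings provided by de Jong's theorem are examples. We write $\Pic^+(Z_\bu;i)$ for the free part of the effective 1-motive of $Z_\bu$ (see \ref{picplus}). The weight filtration and the cycle map are defined in \ref{weights} and \ref{cohomology}. The subscript ``fr'' denotes the quotient by torsion.\\

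\noindent{\bf Theorem C$'$}: {\em Let $p$ be any prime, let $Z_\bu$ be any resolution of $(X,Y)$, and let $i\ge0$. There is a canonical surjection of filtered $F$-$\WW$-modules
$$\rho\colon\TT_\crys(\Pic^+(Z_\bu;i))\longrightarrow H^{i+1}_{\crys,(1)}(Z_\bu)(1)_\fr,$$
functorial in $Z_\bu$ and injective on $W_{-1}$. It is an isomorphism of filtered $F$-$\WW$-modules if $i\le1$ or $i\ge\dim X$.}\\

In particular Conjecture C holds, modulo torsion and without isogeny, for $H^1$ and $H^2$ of all pairs, and in all degrees for surfaces. One cannot keep the torsion: a supersingular K3 surface gives a counterexample (see \ref{K3}). For $i=0$ there is no torsion, and we obtain Theorem B$'$ for pairs, for $p=2$, and without generic \'etaleness.\\

\noindent{\bf Corollary}: {\em For every $p$ and every resolution, $\TT_\crys(\Pic^+(Z_\bu;0))\cong H^1_\crys(Z_\bu)(1)$.}\\

Any further pair $(i,\dim X)$ would settle a case of the standard conjectures.\\

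\noindent{\bf Theorem C$''$}: {\em Let $k$ be algebraically closed and fix integers $2\le i<d$. The following are equivalent.
\begin{itemize}
\item[\rm a)] The map $\rho$ is an isomorphism for all pairs, all resolutions and all degrees.
\item[\rm b)] In the fixed degree $i$, the source and the target of $\rho$ have the same rank for all resolutions of all pairs with $X$ smooth and projective of dimension $d$.
\item[\rm c)] On every smooth projective $k$-variety, numerically trivial 1-cycles have class zero in rational crystalline cohomology.
\end{itemize}}

The last result answers the question of integral well-definedness. Call $Z_\bu$ {\em stable} in degree $i$ if $\Pic^+(Z'_\bu;i)\to\Pic^+(Z_\bu;i)$ is an isomorphism for every morphism $Z_\bu\to Z'_\bu$ of resolutions of $(X,Y)$. Note the direction: resolutions are enlarged here, not refined.\\

\noindent{\bf Theorem D}: {\em Let $i\ge0$.
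\begin{itemize}
\item[\rm 1)] Every resolution maps to a stable one. A resolution by cdh-hypercoverings is stable.
\item[\rm 2)] On stable resolutions, $\Pic^+(Z_\bu;i)$, $H^{i+1}_{\crys,(1)}(Z_\bu)_\fr$ and $\rho$ are independent of $Z_\bu$ up to canonical isomorphism, and they are contravariant in $(X,Y)$.
\item[\rm 3)] If $i\ge1$ and $k=\overline k$, there is a projective variety $X$ with split, proper, generically \'etale hypercoverings $Z_\bu$ for which the isogeny from the stable 1-motive of $X$ to $\Pic^+(Z_\bu;i)$ has arbitrarily large degree.
\end{itemize}}

The proof of Theorem B$'$ in \cite{ABV} rests on universal extensions and nilpotent divided powers. We use instead the canonical splitting of a $p$-divisible group over $k$ into its multiplicative, local-local and \'etale parts. The lattice of a 1-motive affects only the last one, and there the comparison is given on the level of complexes by $\dlog$. This is done in Sections 1--3. We do not check that our map agrees with that of \cite{ABV} for $i=0$. Section 4 studies the kernel of $\rho$, Section 5 proves parts 1) and 2) of Theorem D, and the Appendix contains the counterexamples.

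\subsection*{Open problems}

We do not prove statement c), so Conjecture C remains open for $2\le i<\dim X$. Over $\overline{\bf F}_p$, statement c) is a well-known consequence of the crystalline Tate conjecture for divisors, via hard Lefschetz and the Hodge index theorem. For a given resolution it is needed only on the term $\oZ_{i-2}$ (Lemma \ref{kernel}).

Our proof of Theorem D gives no way to recognize a stable resolution, unless it is a cdh-resolution.

\subsection*{Notation}

A variety is a reduced separated $k$-scheme of finite type. We put $K=\WW[1/p]$, write $\sigma$ for the Frobenius of $\WW$, and use a subscript $K$ for extension of scalars to $K$.

As in \cite{ABV}, $\TT_\crys(\M)$ is the covariant Dieudonn\'e module of $\M[p^\infty]$. Thus $F=\sigma$ for $\GG_m$ and $F=p\sigma$ for $[\ZZ\to0]$. The submodules $W_{-2}\subset W_{-1}$ are the realizations of the toric and semi-abelian parts. The twist $(1)$ lowers weights by $2$ and does not change $F$.

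From \ref{complexK} to the end of Section 4 we assume $k=\overline k$. This is no restriction. The 1-motives are defined over the ground field, and all our maps commute with automorphisms of $\overline k$. Over a perfect field we define $H^{i+1}_{\crys,(1)}(Z_\bu)_\fr$ and $\rho$ by taking Galois invariants.

\section{Picard 1-motives of complexes}

\subsection{Good pairs and resolutions}\label{pairs}

A {\em good pair} $Z=(\oZ,D)$ is a smooth projective $k$-scheme with a strict normal crossing divisor. Its interior is $Z^\circ=\oZ-D$. Morphisms of good pairs are required to preserve interiors. A {\em complex of good pairs} $Z_\bu$ is a chain complex, in degrees $\ge0$, in the additive category freely generated by good pairs. A contravariant functor $A$ from good pairs to cochain complexes gives a total complex $A(Z_\bu)$.

A {\em system over $(X,Y)$} is a morphism $\cY_\bu\to\cX_\bu$ of simplicial good pairs, with compatible augmentations $\cX^\circ_\bu\to X$ and $\cY_\bu^\circ\to Y$. It is a {\em resolution} if both augmentations are h-hypercoverings, and a {\em cdh-resolution} if both are cdh-hypercoverings. We denote a system by its cone $Z_\bu$, where $Z_a=\cX_a\oplus\cY_{a-1}$.

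Each cohomology group below involves only finitely many $Z_a$. We therefore replace $Z_a$ by $0$ for $a\gg i$ whenever a bounded complex is needed.

\subsection{The complex $\cK$}\label{complexK}

A {\em marking} of $Z$ is a finite set $S\subset Z^\circ(k)$ meeting every component. Line bundles on $\oZ$ trivialized along $S$ are classified by a group scheme $\Pic(\oZ,S)$, which is an extension of $\Pic(\oZ)$ by the torus $\GG_m^S/\GG_m^{\pi_0(\oZ)}$ \cite[8.1]{BLR}. Let $\Div_D$ be the group of divisors supported on $D$. Put
$$\cK(Z)=\bigl[\GG_m^S\times\Div_D\longrightarrow\Pic(\oZ,S)_\red\bigr]$$
in degrees $0$ and $1$. The differential sends $(t,E)$ to $\cO(E)$, with its canonical trivialization along $S$ modified by $t$. Its signs are those of the connecting map in the proof of Lemma \ref{zigzag}. Taking identity components and component groups gives an exact sequence
\begin{equation}\label{GKN}
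0\to\cG\to\cK\to\cN\to0,
\end{equation}
where
$$\cG(Z)=[\GG_m^S\to\Pic^{0,\red}(\oZ,S)],\qquad\cN(Z)=[\Div_D\to\NS(\oZ)].$$
The terms of $\cG$ are semi-abelian, and those of $\cN$ are finitely generated. All three complexes are strictly functorial for morphisms preserving the markings.

A bounded complex $Z_\bu$ can be marked by descending induction on the degree. Finitely many chain maps or homotopies into $Z_\bu$ preserve the markings once those of $Z_\bu$ are enlarged. Enlarging $S$ to $S'$ extends $\cK$ and $\cG$ by the acyclic complex $[\GG_m^{S'-S}\cong\GG_m^{S'-S}]$. Hence the constructions below do not depend on the markings.

\begin{lemma}\label{zigzag}
Let $T$ be smooth and let $\pi\colon Z^\circ\times T\to T$ be the projection. On $T_\Zar$ there is a zigzag of quasi-isomorphisms between $R\pi_*\GG_m$ and $\cK(Z)$, natural in $T$ and in the marked pair $Z$.
\end{lemma}
\begin{proof}
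On $\oZ\times T$ let $\cM$ be the direct image of $\cO^*_{Z^\circ\times T}$, and let $\cM_0=\Ker(\cO^*\to\cO^*_{S\times T})$. Let $L_0\subset L$ be the direct images on $T$ of the Godement resolutions of $\cM_0\subset\cM$. Regular schemes are locally factorial and have $H^q_\Zar(-,\cO^*)=0$ for $q\ge2$. So $L$ represents $R\pi_*\GG_m$, and the only cohomology sheaf of $L_0$ is $\Pic(\oZ,S)$, in degree $1$.

The sheaf $\cM/\cM_0$ is the sum of $\cO^*_{S\times T}$ and of the constant sheaves $\ZZ$ on the components of $D\times T$. So the only cohomology sheaf of $L/L_0$ is $\GG_m^S\times\Div_D$, in degree $0$. It follows that the subcomplex
$$L'=\bigl[\{x\in L^0: dx\in L^1_0\}\longrightarrow\Ker(d|L_0^1)\bigr]$$
is quasi-isomorphic to $L$, and that it surjects onto $\cK(Z)$ with acyclic kernel $[L_0^0\to dL_0^0]$.
\end{proof}

\subsection{$\Pic^+$}\label{picplus}

Evaluate \eqref{GKN} on $Z_\bu$, and omit $Z_\bu$ from the notation. Let $J$ be the reduced identity component of $\Ker(\cG^{i+1}\to\cG^{i+2})$, and let $B=d\cG^i$. Put
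$$G=J/B=H^{i+1}(\cG)^{0,\red}.$$
Let $\Gamma\subset H^i(\cN)$ be the inverse image of $G$ under the connecting map $H^i(\cN)\to H^{i+1}(\cG)$. It has finite index. Let $u\colon\Gamma\to G$ be the induced map.

\begin{definition}
The {\em effective Picard 1-motive} of $Z_\bu$ in degree $i$ is $[\Gamma\to G]$. Its free part is
$$\Pic^+(Z_\bu;i)=\bigl[\Gamma/\Gamma_\tors\longrightarrow G/u(\Gamma_\tors)\bigr].$$
\end{definition}

This is the construction of \cite[\S3]{BRS}, written with rigidified line bundles and reduced Picard schemes. For $i=0$ and $Y=\emptyset$, the group $G$ is the reduced identity component of the simplicial Picard scheme, and we recover the 1-motive of \cite[\S5.1]{ABV}. Homotopic chain maps induce the same morphism of 1-motives.

\section{Log-crystalline cohomology}

\subsection{The weight filtration}\label{weights}

For a good pair let $C(Z)$ be the inverse limit over $n$ of the global sections of the Godement resolution of $W_n\Omega^\bu_{\oZ}(\log D)$. It computes log-crystalline cohomology \cite{HK,Na1}, and we write $F$ for the crystalline Frobenius. Put $H^j_\crys(Z_\bu)=H^j(C(Z_\bu))$.

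Let $P_r$ be the filtration by the number of logarithmic factors. It is functorial. The residue identifies $\Gr^P_rW_n\Omega^\bu(\log D)$ with $W_n\Omega^\bu_{D^{(r)}}[-r]$, with Frobenius multiplied by $p^r$ \cite{Mo,Na1}. Here $D^{(r)}$ is the disjoint union of the $r$-fold intersections of components of $D$, and $D^{(0)}=\oZ$. Define
$$W_qC(Z)^n=\{x\in P_{q-n}C(Z)^n: dx\in P_{q-n-1}C(Z)^{n+1}\}.$$
Let $W_qH^j_\crys(Z_\bu)$ be the image of $H^j(W_qC(Z_\bu))$. On submodules of $H^j_\crys(Z_\bu)_\fr$ we use the filtration induced from $H^j_\crys(Z_\bu)_K$.

We have $W_0C(Z)=H^0_\crys(\oZ)$ and $W_1C=\tau_{\le1}P_0C$. The complex $W_2C(Z)$ surjects onto
$$\cR(Z)=[H^1(\Gr^P_1C)\to H^2(P_0C)]=[\Div_D\otimes\WW\to H^2_\crys(\oZ)],$$
placed in degrees $1$ and $2$. The kernel $W_1'C=[C^0\to P_0C^1\to dP_0C^1]$ contains $W_1C$ and is quasi-isomorphic to it. The first Chern class defines a map of complexes
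$$c\colon\cN\otimes\WW[-1]\longrightarrow\cR.$$
We normalize its signs so that it is induced by $\dlog$.

\subsection{Strictness}

For split simplicial pairs the next lemma is due to Nakkajima \cite{Na2}. We adapt his specialization argument (cf.\ \cite{Na1}) to complexes.

\begin{lemma}\label{strict}
The maps $H^j(W_qC(Z_\bu))_K\to H^j_\crys(Z_\bu)_K$ are injective.
\end{lemma}
\begin{proof}
Take $Z_\bu$ bounded, and filter $C(Z_\bu)$ by $\Fil_m=\bigoplus_aP_{m+a}C(Z_a)$. Then $W$ is the d\'ecalage of $\Fil$. By \cite[1.3.2, 1.3.4]{De} it suffices to show that the spectral sequence of $\Fil$,
$$E_1^{s,q}=\bigoplus_rH^{q-2r}_\crys(D_{s+r}^{(r)})_K\ \Longrightarrow\ H^{s+q}_\crys(Z_\bu)_K,$$
degenerates at $E_2$. Over a finite field $E_1^{s,q}$ is pure of weight $q$ \cite{KM}, which proves this.

In general $Z_\bu$ descends to a complex of relative good pairs over a smooth ${\bf F}_p$-subalgebra of $k$. Let $R\subset k$ be its perfection, and form the same filtered complex over $R$. It is $\WW(R)$-linear. The residue isomorphisms still hold, because $R$ is a filtered colimit of smooth ${\bf F}_p$-algebras. So the graded pieces are sums of shifts of the complexes $R\Gamma_\crys(D_a^{(r)}/\WW(R))$ \cite[II.1.4]{Il}. These are $p$-complete and reduce modulo $p$ to de Rham cohomology. Hence they are perfect, and they commute with base change from $R$ to perfect fields. The same follows for all the complexes $\Fil_m/\Fil_{m'}$.

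The ring $\WW(R)\subset\WW$ is a domain. Choose $f\ne0$ in it such that all the $\Fil_m/\Fil_{m'}$ have free cohomology after inverting $f$. Some Witt coordinate of $f$ is nonzero, so $f$ has nonzero image in $\WW(\kappa)$ for some finite residue field $\kappa$ of $R$. The rational cohomology groups of the $\Fil_m/\Fil_{m'}$ then have the same dimensions over $k$ and over $\kappa$. These dimensions determine the ranks in the long exact sequences of triples, hence the dimensions of all the $E_n^{s,q}$. So degeneration over $\kappa$ implies degeneration over $k$.
\end{proof}

\subsection{Smooth projective varieties}\label{facts}

We use the following results of Illusie \cite{Il} for a smooth projective $V$.
\begin{itemize}
\item[(I1)] There is a functorial isomorphism $H^1_\crys(V)\cong\TT_\crys(\Pic^{0,\red}(V))$ (II.3.11.2). Thus $H^1_\crys(V)$ is the direct sum of its parts of slope $0$, of slopes in $(0,1)$, and of slope $1$.
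\item[(I2)] The natural map identifies $H^1_\et(V,\ZZ_p)\otimes_{\ZZ_p}\WW$ with the part of slope $0$ (II.5.2, II.5.4).
\item[(I3)] The map $\dlog$ identifies $T_p\Pic(V)=H^1_{\rm fppf}(V,\ZZ_p(1))$ with $H^1_\crys(V)^{F=p}$ (II.5.5). Hence it identifies $T_p\Pic(V)\otimes_{\ZZ_p}\WW$ with the part of slope $1$.
\item[(I4)] The map $\NS(V)\otimes\WW\to H^2_\crys(V)$ is injective (II.5.10.1, II.6.8.4; see also \cite[\S6.3]{ABV}).
\end{itemize}

\section{The comparison map}

\subsection{Splitting the realization}

For a 1-motive $\M$, the connected-\'etale splitting of $\M[p^\infty]$ gives
\begin{equation}\label{split}
\TT_\crys(\M)=\TT^c(\M)\oplus(T_p\M\otimes_{\ZZ_p}\WW),\qquad T_p\M=\varprojlim\M[p^n](k).
\end{equation}
On the second summand $F=p\otimes\sigma$. The first summand depends only on the formal group of the semi-abelian part $G'$. It is the sum of $\Hom(\mu_{p^\infty},G')\otimes_{\ZZ_p}\WW$ and of the local-local part of the Dieudonn\'e module of the abelian quotient.

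For a complex $A$ of abelian groups put $\widehat A=R\varprojlim(A\otimes^L\ZZ/p^n)$. There are exact sequences
\begin{equation}\label{completion}
0\to\Ext(\QQ_p/\ZZ_p,H^nA)\to H^n\widehat A\to T_pH^{n+1}A\to0.
\end{equation}
Put $\Lambda(A)=(A\otimes\WW)^\wedge[-1]$, with $F=p\otimes\sigma$. For our complexes $A\otimes^L\ZZ/p$ has finite cohomology, so that $\Lambda(A)=\widehat A\otimes_{\ZZ_p}\WW[-1]$.

Let $\DD$ be the derived category of presheaves, on the category of marked pairs, of $\WW$-modules with a $\sigma$-linear operator. Evaluation on a bounded marked complex is an exact functor on $\DD$. Define
$$\cT=\TT^c(\cG)\oplus\Lambda(\cK(k))\in\DD.$$
The terms of $\cG(k)$ are divisible, so $\Lambda(\cG(k))=T_p\cG\otimes_{\ZZ_p}\WW$. Thus \eqref{GKN} and \eqref{split} give a triangle $\TT_\crys(\cG)\to\cT\to\cN\otimes\WW[-1]$.

\subsection{The comparison of complexes}

\begin{proposition}\label{triangles}
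There is a canonical morphism of triangles in $\DD$
$$
\begin{CD}
\TT_\crys(\cG)@>>>\cT@>>>\cN\otimes\WW[-1]\\
@V{\theta_1}VV@V{\theta}VV@VV{c}V\\
W_1C@>>>W_2C@>>>\cR
\end{CD}
$$
in which $\theta_1$ is an isomorphism.
\end{proposition}
\begin{proof}
We treat the two summands of $\cT$ separately.

{\em The connected part.} Let $C_S$ be the kernel of the restriction $P_0C(Z)\to\WW^S$, and put $H^1_\crys(\oZ,S)=H^1(C_S)$. We have $H^0(C_S)=0$. Dividing by $[C_S^0\to dC_S^0]$ therefore gives a natural quasi-isomorphism
$$W_1C(Z)\longrightarrow[\WW^S\to H^1_\crys(\oZ,S)].$$
We construct a natural map $\TT^c(\Pic^{0,\red}(\oZ,S))\to H^1_\crys(\oZ,S)$ compatible with the maps from $\TT^c(\GG_m^S)=\WW^S$.

For the multiplicative part we argue as in \cite[\S A.2]{ABV}. Pushing out torsors by characters gives a map
$$H^1_\et(\oZ,S;\ZZ/p^n)\longrightarrow\Hom(\mu_{p^n},\Pic(\oZ,S)).$$
We fix its sign so that it commutes with the maps from $(\ZZ/p^n)^S=\Hom(\mu_{p^n},\GG_m^S)$. The analogous map without $S$ is bijective \cite[III.4.16]{Mi}, hence so is this one, by the five lemma. Every homomorphism from $\mu_{p^\infty}$ lands in the reduced identity component. Passing to the limit and using $\ZZ/p^n\to W_n\Omega^\bu$, we get the required map on the multiplicative part.

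Next, the surjection $H^1_\crys(\oZ,S)\to H^1_\crys(\oZ)$ has a kernel on which $F$ is bijective. So it is an isomorphism on the summands where $F$ is topologically nilpotent. The map (I1) on the local-local part therefore has a unique $F$-equivariant lift to $H^1_\crys(\oZ,S)$.

Together these maps define $\TT^c(\cG)\to W_1C$ in $\DD$. It is bijective on $H^0$. By (I1) and (I2), it identifies $H^1(\TT^c(\cG(Z)))$ with the part of $H^1_\crys(\oZ)$ of slopes $<1$.

{\em The \'etale part.} Take $T=\Spec k$ in the proof of Lemma \ref{zigzag}. The maps $\dlog\colon\cM[-1]\to W_n\Omega^\bu(\log D)$ give $L[-1]\to C$, with $F\circ\dlog=p\dlog$. They send $L_0$ into $P_0C$, hence $L'$ into $W_2C$. The composite $L'[-1]\to\cR$ takes the divisor in one degree and the Chern class in the other, so it factors through $c$. Let $L''$ be the kernel of $L'\to\cN$. We obtain a natural morphism of exact sequences of complexes
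$$
\begin{CD}
0@>>>L''[-1]@>>>L'[-1]@>>>\cN[-1]@>>>0\\
@.@VVV@VVV@VVV\\
0@>>>W_1'C@>>>W_2C@>>>\cR@>>>0.
\end{CD}
$$
The upper row is quasi-isomorphic to the shifted sequence of $k$-points of \eqref{GKN}. The complexes in the lower row have finitely generated cohomology over $\WW$, so completion does not change them. Extending scalars to $\WW$ and completing gives a morphism of triangles out of
$$\Lambda(\cG(k))\to\Lambda(\cK(k))\to\cN\otimes\WW[-1].$$

For a single pair, the only cohomology of $\Lambda(\cG(k))$ is $T_p\Pic(\oZ)\otimes_{\ZZ_p}\WW$, in degree $1$. Modulo $p^n$, and up to sign, our map sends a cocycle $(g_{ab})$ with $g_{ab}^{p^n}=f_a/f_b$ to the form $\dlog f_a$. This is the map in (I3).

The sum of the two constructions is the required morphism, and $\theta_1$ is a quasi-isomorphism on every marked pair.
\end{proof}

\subsection{Passing to cohomology}\label{cohomology}

Evaluate on $Z_\bu$ and put $\M=\Pic^+(Z_\bu;i)$.

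\begin{lemma}\label{realization}
\begin{itemize}
\item[\rm i)] There is a natural isomorphism $H^{i+1}(\cT)_\fr\cong\TT_\crys(\M)$. It is compatible with a natural isomorphism $H^{i+1}(\TT_\crys(\cG))_\fr\cong\TT_\crys(G)$.
\item[\rm ii)] The image of $H^{i+1}(\cT)\to H^i(\cN)\otimes\WW$ is $\Gamma\otimes\WW$.
\end{itemize}
\end{lemma}
\begin{proof}
i) The functor $\TT_\crys$ is exact on short exact sequences of semi-abelian varieties. It turns isogenies into injections with cokernel of finite length. Hence
$$H^{i+1}(\TT_\crys(\cG))=\TT_\crys(J)/d\TT_\crys(\cG^i),$$
and its free quotient is $\TT_\crys(J)/\TT_\crys(B)=\TT_\crys(G)$. The same holds for $\TT^c$. Moreover $\TT^c(G)=\TT^c(\M)$, since $G\to G/u(\Gamma_\tors)$ is \'etale.

It remains to show that $(H^i\widehat A)_\fr=T_p\M$ for $A=\cK(k)$. Consider the subcomplex
$$A'=[\cdots\to A^{i-1}\to d^{-1}J(k)\to J(k)\to0].$$
We have $H^iA'=H^iA$, and $H^{i+1}A'\to H^{i+1}A$ is injective with finitely generated cokernel. By \eqref{completion}, $H^i\widehat{A'}=H^i\widehat A$.

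By the definition of $\Gamma$, the complex $A'$ surjects onto $\M(k)$, placed in degrees $i$ and $i+1$. Let $A''$ be the kernel. Its term of degree $i$ is the inverse image of $\Gamma_\tors$, and its term of degree $i+1$ is the inverse image of $u(\Gamma_\tors)$. Since $d\cG^i(k)=B(k)$, we have $H^{i+1}A''=0$. The group $H^iA''$ is an extension of a subgroup of $\Gamma_\tors$ by a quotient of $H^i(\cG)(k)$, so it has a divisible subgroup of finite index. By \eqref{completion}, $H^i\widehat{A''}$ is finite and $H^{i+1}\widehat{A''}=0$. So $H^i\widehat{A'}$ maps onto $H^i\widehat{\M(k)}=T_p\M$ with finite kernel.

ii) The connecting map $H^i(\cN)\otimes\ZZ_p\to H^{i+1}\widehat{\cG(k)}$ is induced by that of \eqref{GKN}. It takes values in the subgroup
$$\Ext(\QQ_p/\ZZ_p,H^{i+1}(\cG)(k))=\pi_0(H^{i+1}(\cG))\otimes\ZZ_p.$$
Its kernel is therefore $\Gamma\otimes\ZZ_p$.
\end{proof}

Let $\gamma\in\Gamma$. By ii) and Proposition \ref{triangles}, the Chern class $c(\gamma)\in H^{i+1}(\cR)$ lifts to $H^{i+1}(W_2C)$. The lift is unique up to $H^{i+1}(W_1C)$. This defines the {\em cycle map}
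$$\Gamma\longrightarrow\Gr^W_2H^{i+1}_\crys(Z_\bu).$$
As in Conjecture C, we let $H^{i+1}_{\crys,(1)}(Z_\bu)\subset W_2H^{i+1}_\crys(Z_\bu)$ be the inverse image of the $\WW$-span of its image.

\begin{proposition}\label{rho}
The map $\theta$ induces a filtered, $F$-equivariant surjection
$$\rho\colon\TT_\crys(\M)\to H^{i+1}_{\crys,(1)}(Z_\bu)(1)_\fr.$$
It identifies $\TT_\crys(G)$ with $(W_1H^{i+1}_\crys(Z_\bu))_\fr$, and projection to $\Gr^W_0$ gives
\begin{equation}\label{kerrho}
\Ker\rho_K\cong\Ker\bigl(c\colon H^i(\cN)_K\to H^{i+1}(\cR)_K\bigr).
\end{equation}
If this kernel vanishes, $\rho$ is an isomorphism of filtered $F$-$\WW$-modules.
\end{proposition}
\begin{proof}
Consider the image of $H^{i+1}(\cT)$ in $H^{i+1}_\crys(Z_\bu)$. It contains $W_1$, because $\theta_1$ is an isomorphism. By Lemma \ref{realization} ii), its image in $\Gr_2^W$ is the span of $\Gamma$. So it equals $H^{i+1}_{\crys,(1)}(Z_\bu)$, and Lemma \ref{realization} i) gives the surjection $\rho$.

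By Lemma \ref{strict} we have a diagram with exact rows
$$
\begin{CD}
0@>>>\TT_\crys(G)_K@>>>\TT_\crys(\M)_K@>>>H^i(\cN)_K@>>>0\\
@.@V{\wr}VV@V{\rho_K}VV@VV{c}V\\
0@>>>(W_1H^{i+1}_\crys)_K@>>>(W_2H^{i+1}_\crys)_K@>>>H^{i+1}(\cR)_K.
\end{CD}
$$
This proves \eqref{kerrho} and the assertion about $G$.

Truncating $\theta_1$ in $\DD$ identifies $\TT_\crys(\GG_m^{\pi_0})$ with $W_0C$. The quotient of $\cG(Z_\bu)$ by $\GG_m^{\pi_0(\oZ_\bu)}$ is quasi-isomorphic to a complex of abelian varieties. Hence the reduced identity component of $H^{i+1}(\GG_m^{\pi_0(\oZ_\bu)})$ maps onto the maximal torus of $G$. So $\rho_K$ maps $W_{-2}$ onto $(W_0H^{i+1}_\crys)_K$, and it maps $W_{-1}$ onto $(W_1H^{i+1}_\crys)_K$. On both lattices the filtration is induced from the rational one. The remaining assertions follow.
\end{proof}

\subsection{Proof of the Corollary}

All $0$-cochains and $1$-cocycles of $C(Z_\bu)$ lie in $W_2C(Z_\bu)$. So $H^1_\crys(Z_\bu)=H^1(W_2C)$. We have $H^0(\cR)=0$, and $H^1(\cR)=H^0(\cN)\otimes\WW$ by (I4). By the five lemma, $\theta$ gives $H^1(\cT)\cong H^1_\crys(Z_\bu)$.

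This module is a successive extension of $H^1(W_0C)$, of a submodule of $H^1_\crys(\oZ_0)$, and of a submodule of $\Div_{D_0}\otimes\WW$. The first is the $H^1$ of the cone of a map of simplicial sets, with coefficients in $\WW$. So all three are torsion free, and Proposition \ref{rho} gives the Corollary.\hfill$\Box$

\section{Proof of Theorems C$'$ and C$''$}

\subsection{The kernel of $\rho$}

For $V$ smooth and projective, let $H^2_\perp(V)\subset H^2_\crys(V)_K$ consist of the classes of degree zero on every curve. Numerically trivial divisors are torsion in $\NS(V)$, so $\NS(V)_K\cap H^2_\perp(V)=0$. Put
$$H^2_\tr(V)=H^2_\crys(V)_K/\NS(V)_K,\qquad\Delta(V)=H^2_\tr(V)/H^2_\perp(V).$$
The dual of $\Delta(V)$ consists of the $K$-linear combinations of curve classes orthogonal to $\NS(V)$. Intersection numbers are integers, so this space is spanned by the classes of numerically trivial 1-cycles. Thus {\em $\Delta(V)=0$ if and only if $V$ satisfies statement} c). In particular $\Delta(V)=0$ if $\dim V\le2$.

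\begin{lemma}\label{kernel}
The space $\Ker\rho_K$ is isomorphic to the image of a natural map
$$H^{i-2}(H^2_\tr(\oZ_\bu))\to H^i(\cN)_K,$$
and this map factors through $H^{i-2}(\Delta(\oZ_\bu))$.
\end{lemma}
\begin{proof}
Combine \eqref{kerrho} with the exact sequence
$$0\to\cN_K[-1]\to\cR_K\to H^2_\tr[-2]\to0.$$
For the factorization, divide its last two terms by the subcomplex $H^2_\perp[-2]$.
\end{proof}

\subsection{Weight complexes}

We use two standard facts about Voevodsky motives with rational coefficients.
\begin{itemize}
\item[(M1)] Every variety $X$ has a motive $M(X)\in\DM(k,\QQ)$. The functor $M$ takes products to tensor products and satisfies descent for h-hypercoverings \cite[14.3.4, \S16.1]{CD}. Write $M(X,Y)$ for the cone of $M(Y)\to M(X)$. Descent has two consequences. If a finite group $\Pi$ acts on a smooth quasi-projective $U$, then $M(U/\Pi)$ is a summand of $M(U)$. If $f\colon X'\to X$ is proper and is a universal homeomorphism over $X-Y$, then $M(X',f^{-1}Y)\cong M(X,Y)$.
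\item[(M2)] There is an exact functor $t$ from $\DM^{\rm eff}_{\rm gm}(k,\QQ)$ to the bounded homotopy category of effective Chow motives, which is the identity on Chow motives \cite{Bo}.
\end{itemize}

Let $\Phi$ be one of $\NS(-)_K$, $H^2_\crys(-)_K$, $H^2_\tr$, $\Delta$. Each is an additive functor on effective Chow motives. So $H^b_\Phi(N)=H^b(\Phi(t(N)))$ is a cohomological functor. The last two functors $\Phi$ vanish on Lefschetz twists. For them, the Gysin triangles show that $H^*_\Phi(M(U))$ is $\Phi(V)$, in degree $0$, whenever $U$ is a dense open subset of a smooth projective $V$.

\begin{lemma}\label{pure}
The motive $M(X,Y)$ lies in $\DM^{\rm eff}_{\rm gm}(k,\QQ)$. Moreover:
\begin{itemize}
\item[\rm i)] $H^b_\Delta(M(X,Y))=0$ for $b\ge\dim X-2$;
\item[\rm ii)] for a resolution $Z_\bu$ there is a natural isomorphism $H^b_\Phi(M(X,Y))\cong H^b(\Phi(\oZ_\bu))$, provided that $\Phi$ is $H^2_\tr$ or $\Delta$, or that all the $D_a$ are empty.
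\end{itemize}
\end{lemma}
\begin{proof}
First let $Y=\emptyset$. We show by induction on $d$ that, if $\dim X\le d$, then $M(X)$ is effective and geometric, and $H^b_\Delta(M(X))=0$ for $b\ge d-2$. By \cite[Thm. 7.3]{dJ} there is a proper map $X'\to X$ which is a universal homeomorphism outside a nowhere dense closed subset $E\subset X$. Here $X'$ is a disjoint union of finite quotients of dense open subsets of smooth projective varieties of dimension $\le d$, and the inverse image $E'$ of $E$ is nowhere dense. By (M1) there is a triangle
$$M(E')\to M(X')\oplus M(E)\to M(X).$$
The group $H^b_\Delta(M(X'))$ vanishes unless $b=0$ and $d\ge3$. For $b\ge d-2$, the groups $H^b_\Delta(M(E))$ and $H^{b-1}_\Delta(M(E'))$ vanish by induction. This proves the claim.

For a pair, (M1) allows us to replace $X$ by the closure of $X-Y$. Then $\dim Y<\dim X$, and i) follows from the long exact sequence.

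By (M1), $M(X,Y)$ is the homotopy colimit of the motives $N_n$ of the truncations $Z^\circ_{\le n}$. All these objects are compact, so the ind-object $(N_n)$ is isomorphic to $M(X,Y)$. Hence $H^b_\Phi(M(X,Y))=\varprojlim H^b_\Phi(N_n)$. Under the hypotheses of ii), $H^*_\Phi(M(Z_a^\circ))$ is $\Phi(\oZ_a)$ in degree $0$. So $H^b_\Phi(N_n)=H^b(\Phi(\oZ_\bu))$ for $n>b$.
\end{proof}

\subsection{Proof of Theorem C$'$}

By Proposition \ref{rho} and Lemma \ref{kernel}, it suffices to see that $H^{i-2}(\Delta(\oZ_\bu))=0$. For $i\le1$ the degree is negative. For $i\ge\dim X$ apply Lemma \ref{pure}.\hfill$\Box$

\subsection{Proof of Theorem C$''$}

Lemma \ref{kernel} shows that c) implies a), and a) clearly implies b). Assume b).

{\em Threefolds.} Let $V$ be a smooth projective threefold, and let $z$ be a numerically trivial 1-cycle supported on a curve $E$ with $r$ irreducible components. Consider the product of pairs
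$$(X,Y)=(V,E)\times(\PP^1,\{0,\infty\})^{i-2}\times(\PP^{d-i-1},\emptyset).$$
Then $X$ is smooth and projective of dimension $d$, and $M(V,E)[i-2]$ is a summand of $M(X,Y)$. Choose a resolution with all the $D_a$ empty. The map $\rho$ is surjective, so by b) it is injective. By \eqref{kerrho} and Lemma \ref{pure} ii), the map $H^{i-1}_{\NS}\to H^{i-1}_{H^2}$ is injective on $M(X,Y)$. Hence $H^1_{\NS}\to H^1_{H^2}$ is injective on $M(V,E)$.

Both functors vanish on points. So on $M(E)$ they take the same value as on the normalization of $E$, namely $K^r$ in degree $0$. We conclude that $\NS(V)_K$ and $H^2_\crys(V)_K$ have the same image in $K^r$. Every class in $H^2_\crys(V)_K$ therefore has degree zero on $z$. By Poincar\'e duality the class of $z$ is zero.

{\em Dimension $n\ge4$.} We use induction on $n$. Let $z$ be a numerically trivial 1-cycle on $V$. Choose a sequence of point blow-ups $\pi\colon\widetilde V\to V$ such that the strict transform $\widetilde z$ has smooth support. There is a smooth hypersurface section $V'\subset\widetilde V$ of large degree containing this support \cite{KA}. The restriction $\Pic(\widetilde V)\to\Pic(V')$ is bijective by \cite[XII.3.6]{SGA2}, whose vanishing hypotheses hold because the degree is large.

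The form $(E,E')\mapsto E\cdot E'\cdot V'^{\,n-2}$ is negative definite on $\pi$-exceptional divisors, as one sees on a general surface section. So there is a rational 1-cycle $e$ on $V'$, contracted by $\pi$, such that $\widetilde z+e$ is orthogonal to all exceptional divisors. It is also orthogonal to $\pi^*\Pic(V)$. Thus $\widetilde z+e$ is numerically trivial on $V'$, and its class vanishes by induction. Its direct image in $V$ is $z$.\hfill$\Box$

\section{Proof of Theorem D}

Part 3) is proved in \ref{dependence}.

\subsection{Enlarging resolutions}

\begin{lemma}\label{enlarge}
Every system over $(X,Y)$ maps to a resolution. Any two resolutions map to a third one. Two morphisms from a system to a resolution $Z_\bu$ become homotopic after composition with some morphism of resolutions $Z_\bu\to Z'_\bu$.
\end{lemma}
\begin{proof}
Let $\cX_\bu$ be a simplicial good pair over $X$ which satisfies the hypercovering condition in degrees $<n$. Compactify the reduction of $(\cosk_{n-1}\cX^\circ_\bu)_n$, formed over $X$, so that its face maps extend to the compactifications. By \cite[Thm. 4.1]{dJ} we get a good pair $N$, with compatible face maps $N\to\cX_{n-1}$, such that $N^\circ$ is proper and surjective over this coskeleton.

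Attach $N\times\Delta[n]$ to $\cX_\bu$ along $N\times\partial\Delta[n]$. In degree $m$ this adds one disjoint copy of $N$ for each surjection $[m]\to[n]$. The result is a simplicial good pair over $X$. It is unchanged in degrees $<n$ and satisfies the hypercovering condition in degree $n$. Now iterate.

For a system, do this first for $\cY_\bu$, attaching the same cells to $\cX_\bu$, and then for $\cX_\bu$. The other two assertions follow by applying the first to a disjoint union and to a double mapping cylinder.
\end{proof}

\subsection{Families of classes}

In this subsection $k=\overline k$. By Lemma \ref{zigzag}, for smooth $T$ we have
$$A_Z(T):=R\Gamma_\Zar(Z_\bu^\circ\times T,\GG_m)\cong R\Gamma_\Zar(T,\cK(Z_\bu)).$$
For a contravariant functor $A$ and points $t_0,\dots,t_r\in T(k)$, let $A(T;t_0,\dots,t_r)$ be the homotopy fibre of $A(T)\to A(\Spec k)^{r+1}$.

\begin{lemma}\label{families}
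Let $T$ be connected. A class in $H^{i+1}A_Z(T;t_0,\dots,t_r)$ determines a morphism $g\colon T\to G$ with $g(t_0)=0$, and elements $\gamma_1,\dots,\gamma_r\in\Gamma$ with $u(\gamma_\nu)=g(t_\nu)$. This assignment is additive and functorial.
\end{lemma}
\begin{proof}
Constant sheaves on $T$ are flasque, so $A_Z(T;t_0)=R\Gamma(T,t_0;\cG)$. Hence $A_Z(T;t_0,\dots,t_r)$ is the fibre of the composite
$$R\Gamma(T,t_0;\cG)\to\cG(k)^r\to\cK(k)^r.$$
The fibre of the second map is $\cN^r[-1]$. So a class gives $\eta\in H^{i+1}(T,t_0;\cG)$ and elements $\gamma_\nu\in H^i(\cN)$, such that $\eta(t_\nu)$ is the image of $\gamma_\nu$ under the connecting map. The class $\eta$ is locally represented by cocycles, so it defines a pointed morphism $g\colon T\to H^{i+1}(\cG)$. Since $T$ is reduced and connected, $g$ lands in $G$. Therefore $\gamma_\nu\in\Gamma$.
\end{proof}

We need to extend $R\Gamma_\Zar(-,\GG_m)$ to singular varieties. For $a\colon X\to\Spec k$, let $\cE(X)$ be the spectrum of maps from the unit to $a^*H\ZZ(1)[1]$ in the stable motivic homotopy category of $X$. It has the following properties.
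\begin{itemize}
\item[(E1)] On smooth varieties, $\cE$ is naturally $R\Gamma_\Zar(-,\GG_m)$ \cite[Thm. 4.1]{MVW}.
\item[(E2)] $\cE$ satisfies descent for cdh-hypercoverings \cite[Prop. 3.7]{Ci}.
\item[(E3)] $\cE\otimes\QQ$ satisfies descent for h-hypercoverings.
\end{itemize}
For (E3), note that the unit is compact, so $\cE\otimes\QQ$ is represented by $a^*H\QQ(1)[1]$. This is a Beilinson motive, and these satisfy h-descent \cite[16.1.4, 14.3.4]{CD}.

Let $A_{X,Y}(T)$ be the fibre of $\cE(X\times T)\to\cE(Y\times T)$. A morphism of resolutions $f\colon Z_\bu\to Z'_\bu$ gives natural maps
\begin{equation}\label{descent}
A_{X,Y}(T)\to A_{Z'}(T)\to A_Z(T).
\end{equation}
The composite depends only on $Z_\bu$. By (E3), both maps are rational isomorphisms on cohomology in degrees $\le i+2$. (The bound on the degree allows for truncation.) By (E2), the composite is an integral isomorphism in these degrees if $Z_\bu$ is a cdh-resolution.

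\subsection{A uniform bound}

The {\em degree} of an isogeny of 1-motives is the order of its kernel on the semi-abelian parts times its index on the lattices. It is multiplicative, and it equals $1$ only for isomorphisms. Invariance up to isogeny is in substance contained in \cite{BK}. The point of the next statement is the bound.

\begin{proposition}\label{bound}
For a morphism $f\colon Z_\bu\to Z'_\bu$ of resolutions of $(X,Y)$, the map
$$f^*\colon\Pic^+(Z'_\bu;i)\to\Pic^+(Z_\bu;i)$$
is an isogeny whose degree is bounded in terms of $Z_\bu$ and $i$ alone. It is an isomorphism if $Z_\bu$ is a cdh-resolution.
\end{proposition}
\begin{proof}
We may assume $k=\overline k$. Primes denote the objects attached to $Z'_\bu$.

Let $O$ be a local ring of a smooth variety at a closed point. For a semi-abelian variety $Q$ put $\Psi_O(Q)=(Q(O)/Q(k))\otimes\QQ$. This functor is exact on the abelian category of semi-abelian varieties up to isogeny. Indeed, $Q(O)$ is an extension of the $O$-points of the abelian part by those of the torus, and exact sequences of tori or of abelian varieties split up to isogeny. If $Q\ne0$ and $O=\cO_{Q,0}$, the identity of $Q$ is a nonzero element of $\Psi_O(Q)$.

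Taking stalks in \eqref{descent} and dividing by constants, we see that $\Psi_O(\cG')\to\Psi_O(\cG)$ is bijective on $H^j$ for all $O$ and all $j\le i+2$. So $H^j(\cG')^{0,\red}\to H^j(\cG)^{0,\red}$ is an isogeny for these $j$. Now apply the five lemma to the $k$-points of \eqref{GKN}, tensored with $\QQ$. It gives $H^i(\cN')\otimes\QQ\cong H^i(\cN)\otimes\QQ$. Thus $f^*$ is an isogeny.

To bound the degree, choose generators $\gamma_1,\dots,\gamma_r$ of $\Gamma$ and lifts $\kappa_\nu\in\cK^i(k)$. Put $t_0=0$ and $t_\nu=d\kappa_\nu\in J(k)$. The inclusion $J\to\cK^{i+1}$ and the $\kappa_\nu$ form a relative cocycle, with class
$$\xi\in H^{i+1}A_Z(J;t_0,\dots,t_r).$$
Lemma \ref{families} attaches to $\xi$ the projection $g\colon J\to G$ and the elements $\gamma_\nu$.

There is an integer $m\ge1$, independent of $Z'_\bu$, such that $m\xi$ comes from $A_{X,Y}(J;t_0,\dots,t_r)$. By \eqref{descent}, $m\xi$ then comes from $A_{Z'}(J;t_0,\dots,t_r)$. Lemma \ref{families} gives $g'\colon J\to G'$ and $\gamma'_\nu\in\Gamma'$ with
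$$f^*g'=mg,\qquad f^*\gamma'_\nu=m\gamma_\nu.$$
A pointed morphism of semi-abelian varieties is a homomorphism. The map $g'$ sends the smooth connected group $B$ into the finite kernel of $G'\to G$, so it kills $B$. Hence multiplication by $m$ on $G$ factors through $G'\to G$. The degree of $f^*$ on $\Pic^+$ is therefore at most
$$\deg(m_G)\cdot|\Gamma_\tors|\cdot m^r.$$

For a cdh-resolution we can take $m=1$. Then $G'\cong G$, and $\Gamma'\to\Gamma$ is surjective with finite kernel. It is thus surjective on torsion subgroups, and the free parts of the two effective 1-motives are isomorphic.
\end{proof}

\subsection{Concluding}

Given $Z_\bu$, choose $f\colon Z_\bu\to Z'_\bu$ such that the degree of $f^*$ is maximal. Degrees are multiplicative, so $Z'_\bu$ is stable. Together with Proposition \ref{bound} this proves part 1).

A resolution receiving a map from a stable one is stable. By Lemma \ref{enlarge}, resolutions form a filtered category up to homotopy. So the limit
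$$\Pic^+(X,Y;i):=\varprojlim_{Z_\bu}\Pic^+(Z_\bu;i)$$
exists, and it is attained on every stable resolution.

Let $(X',Y')\to(X,Y)$ be a morphism of pairs. A resolution $Z'_\bu$ of $(X',Y')$ is a system over $(X,Y)$, so it maps to a resolution $Z_\bu$ of $(X,Y)$. By Lemma \ref{enlarge}, the composite
$$\Pic^+(X,Y;i)\to\Pic^+(Z_\bu;i)\to\Pic^+(Z'_\bu;i)$$
is independent of this choice. These maps define the pull-back, compatibly with composition.

Finally, by Lemma \ref{kernel}, Lemma \ref{pure} ii) and Proposition \ref{bound}, a morphism of resolutions identifies the kernels of $\rho_K$. Between stable resolutions it therefore identifies the kernels of $\rho$, which are saturated, and hence the targets of $\rho$. The same limit argument now applies to $H^{i+1}_{\crys,(1)}(Z_\bu)_\fr$ and to $\rho$. This proves part 2).\hfill$\Box$

\appendix
\section{Appendix}

Here $k$ is algebraically closed.

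\subsection{Conjecture C fails with torsion}\label{K3}

Let $X$ be a K3 surface of Picard number $22$. The lattice $N=\NS(X)$ has discriminant $-p^{2\sigma_0}$ with $\sigma_0\ge1$, while $H^2_\crys(X)$ is unimodular of rank $22$ \cite{Ar,Og}. Let $Y$ be a union of $r$ irreducible curves which generate $N$. Resolve $X$ by the constant simplicial scheme, and $Y$ by the reduced \v Cech nerve $\cY_\bu$ of its normalization.

Each $\cY_n$ is the union of the normalization and of finitely many points, and $\pi_0(\cY_\bu)$ has the homotopy type of a graph. For $i=2$ we therefore get
$$G=0,\qquad\Gamma=\ZZ^r/N,\qquad H^3_{\crys,(1)}=H^3_\crys=\WW^r/H^2_\crys(X).$$
The saturation of $N$ in $\ZZ^r$ is the dual lattice $N^\vee$. So the realization $\Gamma\otimes\WW$ of the effective 1-motive has torsion of length $2\sigma_0$. The torsion of $H^3_\crys$ is $(N^\vee\otimes\WW)/H^2_\crys(X)$, of length $\sigma_0$. The two modules are not isomorphic. The kernel of the cycle map on $\Gamma\otimes\WW$ is $H^2_\crys(X)/(N\otimes\WW)$, which is Ogus's characteristic subspace up to a Frobenius twist.

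\subsection{Dependence on the hypercovering}\label{dependence}

We prove part 3) of Theorem D. Let $i\ge1$.

We first need a general construction. Let $Z_\bu$ be a simplicial smooth projective scheme, $A$ an abelian variety, and $\alpha\colon Z_i\to A$ a cocycle. The dual variety $A^\vee$ parametrizes the extensions of $A$ by $\GG_m$. The connecting map of the universal one sends $\alpha$ to a class in $H^{i+1}A_Z(A^\vee)$ which is trivial at $0$. Lemma \ref{families} gives a homomorphism $g_\alpha\colon A^\vee\to G$, functorial in $A$ and $Z_\bu$. Its composite with $G\to H^i(\Pic^{0,\red}(Z_\bu))$ is $\pm\alpha^*$.

Let $X=X_0\cup\dots\cup X_i$ be a union of $i+1$ general hyperplane sections of a smooth cubic hypersurface in $\PP^{i+3}$. The intersection of all the $X_a$ is a plane cubic $E$. The other intersections are smooth cubics of dimension $\ge2$, with trivial Picard variety. The \v Cech nerve $Z_\bu$ of $\coprod X_a\to X$ is a cdh-resolution, so it is stable.

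Choose an origin on $E$. The component of $Z_i$ indexed by a permutation $\tau$ of $(0,\dots,i)$ is $E$. Define $\alpha\colon Z_i\to E$ to be ${\rm sgn}(\tau)\cdot{\rm id}$ on this component, and $0$ on the components not indexed by permutations. This is an alternating \v Cech cocycle. Since $\Pic^{0,\red}(Z_{i-1})=0$, the map $\alpha^*$ is injective, and so is $g_\alpha$.

As $i\ge1$, we can choose coordinates such that the hyperplane $z_0=0$ contains $E$ but no $X_a$. For a power $q$ of $p$ consider the finite endomorphism
$$\psi=(z_0^q:z_1^q-z_0^{q-1}z_1:\dots:z_{i+3}^q-z_0^{q-1}z_{i+3})$$
of $\PP^{i+3}$. It is \'etale over $z_0\ne0$, and it restricts to the $q$-th power map on $z_0=0$. So $E'=\psi^{-1}(E)_\red$ is an elliptic curve, and $\psi\colon E'\to E$ is a purely inseparable isogeny of degree $q$.

Let $Z'_0$ be a smooth projective, generically \'etale alteration of $\coprod\psi^{-1}(X_a)$. It is generically \'etale over $X$. By \cite[Thm. 4.1]{dJ} it extends to a split proper hypercovering $Z'_\bu$ of $X$, built at each level from a generically \'etale alteration of the reduced coskeleton. The map $Z'_0\to Z_0$ induces $f\colon Z'_\bu\to Z_\bu$.

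A component of $Z'_i$ lying over a permutation maps to $E$. Its first vertex lifts this map through $\psi$, and the lift lands in $E'$ because the component is reduced. So $\alpha f=\psi\alpha'$ for some $\alpha'\colon Z'_i\to E'$. This $\alpha'$ is a cocycle, because $E'\to E$ is injective on points. Hence
$$f^*\circ g_\alpha=g_{\alpha'}\circ\psi^\vee.$$
The kernel of $f^*$ on $G$ therefore has order at least $q$. The degree of $f^*$ on $\Pic^+(Z_\bu;i)$ is at least $q/|\Gamma_\tors|$, which tends to infinity with $q$.\hfill$\Box$

\subsection{On the case $i=0$}

For $i=0$ and $Y=\emptyset$, all proper hypercoverings that begin with a generically \'etale alteration give the same 1-motive \cite[Appendix]{ABV}. It can differ from the stable one.

Let $E$ be an elliptic curve. Let $X$ be obtained from $E\times\PP^1$ by pinching $E\times\{0\}$ along the Frobenius $E\to E^{(p)}$. Then $E\times\PP^1\to X$ is a birational universal homeomorphism. The constant simplicial scheme $E\times\PP^1$ is thus a proper hypercovering, and its 1-motive is $E^\vee$. The inclusion of $E^{(p)}$ in $X$ forces the isogeny $\Pic^+(X,\emptyset;0)\to E^\vee$ to factor through $(E^{(p)})^\vee\to E^\vee$, which has degree $p$.

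The same factorization shows that the generically \'etale 1-motive has no compatible pull-back along $E^{(p)}\to X$. Its functoriality should therefore be restricted to morphisms that lift to such hypercoverings. The Corollary applies to both 1-motives.

\end{document}
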